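\documentclass[a4paper,oneside,11pt]{article}

\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{{\rm id}}
\newcommand{\reg}{{\rm reg}}
\newcommand{\hot}{\mathbin{\hat\otimes}}

\begin{document}

\title{\bf On the morphisms of differentiable stacks\\ that preserve cohomology}
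\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Del Hoyo, Ortiz and Studzinski proved that a hypercover of Lie groupoids preserves the cohomology with coefficients in bounded representations up to homotopy of finite rank. We enlarge the coefficients and replace their hypothesis by a necessary and sufficient one. A morphism $X\to Y$ of higher Lie groupoids preserves the cohomology of all representations up to homotopy, possibly unbounded and with Fr\'echet fibers, if and only if the family of its homotopy fibers has cohomology $C^\infty(Y_0)$. Equivalently, each homotopy fiber is acyclic and the differential of the family has closed range. A bundle of Lie groups over the line shows that the closed range condition cannot be dropped. For a morphism of Lie groupoids with proper domain, the criterion says that it is full and smoothly essentially surjective.
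\end{abstract}

\tableofcontents

\section{Introduction}

A {\bf differentiable stack} can be presented by many Lie groupoids, any two of which are connected by {\bf hypercovers}. Its {\bf differentiable cohomology} is computed from smooth cochains on the nerve of a presentation. Natural coefficients for this theory are the {\bf representations up to homotopy} of C. Arias Abad and M. Crainic \cite{ac}. That the result does not depend on the presentation was shown by Crainic for ordinary representations \cite{crainic}, by M. del Hoyo and C. Ortiz for those with two terms \cite{dho}, and by del Hoyo, Ortiz and F. Studzinski in the following form.

\begin{theorem}[\cite{dhos}, Thm 1.3]\label{thm:dhos}
Let $\phi:G'\to G$ be a hypercover of Lie groupoids. For every representation up to homotopy of $G$ on a bounded graded vector bundle $E$ of finite rank, the map $\phi^*:H(G,E)\to H(G',\phi^*E)$ is bijective.
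\end{theorem}

Since then, X. Tang and J. Villatoro have treated coefficients in a class of cosimplicial complexes of sheaves \cite{tv}, and O. Brahic has given explicit transfer and homotopy operators \cite{brahic}. These works concern Morita equivalences. But many other morphisms preserve cohomology, for instance the quotient of a Lie group by a compact normal subgroup. The purpose of this paper is to determine which ones do.

In topology, the maps that preserve cohomology with all local coefficients are those with acyclic homotopy fibers \cite{hh}. For Lie groupoids, the closest result that we know is J. Lackman's van Est theorem \cite{lackman}. It assumes that the fibers of $\phi$ are topologically $n$-connected, and compares the cohomology of $G$ with a foliated cohomology of $G'$. To reach the differentiable cohomology of $G'$ itself one needs a condition of analytic nature.

Let $f:X\to Y$ be any morphism from a simplicial manifold to a {\bf higher Lie groupoid}. Its {\bf homotopy fibers} are the fibers of a map $\pi:P_f\to Y_0$, where
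$$(P_f)_q=\{(y,x)\in Y_{q+1}\times X_q:\ d_0y=f(x)\}$$
and $\pi(y,x)$ is the $0$-th vertex of $y$. We call $f$ {\bf acyclic} if the complex
$$K_f:\qquad 0\to C^\infty(Y_0)\xrightarrow{\pi^*}C^\infty((P_f)_0)\to C^\infty((P_f)_1)\to\cdots$$
is exact. Every hypercover is acyclic. As coefficients we allow representations up to homotopy on $\Z$-graded {\bf Fr\'echet bundles}, with no bound on the degrees in either direction. We prove three statements:
\begin{enumerate}[a)]
\item An acyclic morphism preserves the cohomology of every representation up to homotopy, and also the complexes of morphisms out of those with finite rank in each degree (Proposition \ref{prop:sufficient});
\item Every higher Lie groupoid has a {\bf regular representation} $E_\reg$, for which $f^*$ becomes the map $\pi^*:C^\infty(Y_0)\to H(P_f)$ (Proposition \ref{prop:regular});
\item If each homotopy fiber has the cohomology of a point, then the coboundaries of $K_f$ are dense in its cocycles (Proposition \ref{prop:dense}).
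\end{enumerate}
At a critical value of $\pi$ the cohomology of the fiber is understood in the derived sense, see Definition \ref{def:fiber}. There are no critical values if $X$ is a higher Lie groupoid and $f_0$ is a submersion. The three statements give our main result.

\begin{theorem}\label{thm:main}
For a morphism $f:X\to Y$ from a simplicial manifold to a higher Lie groupoid, the following are equivalent:
\begin{enumerate}[(i)]
\item $f^*:H(Y,E)\to H(X,f^*E)$ is bijective for every representation up to homotopy of $Y$ on a $\Z$-graded Fr\'echet bundle $E$;
\item $f$ is acyclic;
\item every homotopy fiber of $f$ has the cohomology of a point, and the differentials of $K_f$ have closed range.
\end{enumerate}
When they hold, $f^*:\Hom_Y(E',E)\to\Hom_X(f^*E',f^*E)$ is a quasi-isomorphism for every $E$ and every $E'$ with finite rank in each degree.
\end{theorem}

\begin{proof}
By a), condition (ii) implies (i) and the last claim. By b), condition (i) for the single representation $E_\reg$ implies (ii). By c), condition (iii) implies (ii). Finally, an exact complex of Fr\'echet spaces has closed ranges, and the fibers of an acyclic morphism are acyclic by Lemma \ref{lemma:fibers}.
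\end{proof}

For hypercovers, the implication (ii)$\Rightarrow$(i) and the last claim answer the two questions in the introduction of \cite{dhos}, on higher Lie groupoids and on full faithfulness of the pullback. There is also a version of (i)$\Leftrightarrow$(ii) in a range of degrees (Corollary \ref{coro:range}). For a morphism of Lie groupoids with proper domain the conditions become geometric: they hold exactly when the morphism is full and smoothly essentially surjective (Corollary \ref{coro:proper}).

The analogy with topology suggests that the first half of (iii) should be enough. We show in Section \ref{sec:examples} that it is not, even for a fibration of ordinary Lie groupoids and trivial coefficients.

\begin{theorem}\label{thm:counter}
There is a Hausdorff bundle of Lie groups $G\to\R$ such that $H(G_u)=\R$ for every $u\in\R$, but $H^3(G)\neq0$.
\end{theorem}

We end with a comment on the coefficients. The implication (i)$\Rightarrow$(ii) is false if one only tests on bounded representations of finite rank (Example \ref{ex:finite-rank}), and we do not characterize the larger class of morphisms that pass this weaker test. That class is not stable under base-change. Indeed, $\pi$ is the homotopy base-change of $f$ along the atlas $Y_0\to Y$, and it preserves the cohomology with trivial coefficients only when $f$ is acyclic.

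\medskip

{\bf Organization.}
Section 2 introduces acyclic morphisms, and Section 3 sets up the coefficients. Sections 4, 5 and 6 prove a), b) and c), in this order. Section 7 treats proper groupoids and gives the counterexamples.

\section{Higher Lie groupoids and acyclic morphisms}

Here we fix the notation, prove a version of cohomological descent with parameters, and define acyclic morphisms. For background we refer to \cite{gj} and \cite[\S 6]{dhos}.

\medskip

Manifolds are Hausdorff and second countable, and their components may have different dimensions. We regard them as constant simplicial manifolds. The {\bf cochains} $C(X)$ of a simplicial manifold are the spaces $C^\infty(X_n)$ with differential $\delta=\sum(-1)^id_i^*$. For $x\in X_n$ and $\theta:[m]\to[n]$ we write $x\theta\in X_m$ for the induced simplex, $x_{a..b}$ for the face with vertices $a,\dots,b$, and $x_a=v_a(x)$ for the $a$-th vertex. Edges point from the vertex $1$ to the vertex $0$, as in \cite{ac}.

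A simplicial manifold $Y$ is a {\bf higher Lie groupoid} if its horn maps $Y_n\to\hom(\Lambda^n_k,Y)$ are surjective submersions. A morphism is a {\bf fibration}, respectively a {\bf hypercover}, if its map on vertices and its relative horn maps, respectively its relative matching maps, are surjective submersions. Lie groupoids are identified with their nerves. A union of faces of $\Delta^n$ with a common vertex is collapsible, and $\Delta^n$ collapses onto it, so we have the following.

\begin{lemma}[\cite{dhos}, Cor 6.6]\label{lemma:cone}
Let $Y$ be a higher Lie groupoid and let $L\subset\Delta^n$ be a union of faces with a common vertex. Then $\hom(L,Y)$ is a manifold and $Y_n\to\hom(L,Y)$ is a surjective submersion.
\end{lemma}

The {\bf stalk} of $X$ at a pointed manifold $(M,m)$ is the simplicial set of germs at $m$ of smooth maps $M\to X_n$. Stalks commute with fibered products. A {\bf local equivalence} is a morphism that induces weak homotopy equivalences on all stalks. Since surjective submersions have local sections, the stalks of higher Lie groupoids, fibrations and hypercovers are Kan complexes, Kan fibrations and trivial fibrations, respectively.

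The next lemma refines the descent theorem \cite[Thm 6.11]{dhos}. Its proof adapts the classical argument by free sheaves for Verdier's hypercovering theorem.

\begin{lemma}\label{lemma:descent}
Let $g:X\to X'$ be a local equivalence of simplicial manifolds over a manifold $S$. Then $g^*:C(X')\to C(X)$ is a homotopy equivalence, and the inverse and the homotopies can be chosen continuous and $C^\infty(S)$-linear.
\end{lemma}

\begin{proof}
For manifolds $M,N$ over $S$, consider the sheaf of $C^\infty_M$-modules freely generated by the sheaf of smooth maps to $N$ over $S$, and let $\mathcal L(M,N)$ be its global sections. Locally, a section is a finite formal sum $\sum a_i[\sigma_i]$ of maps with smooth coefficients. The local formula
$$\Big(\sum b_j[\tau_j]\Big)\circ a[\sigma]=\sum a\,(b_j\circ\sigma)[\tau_j\sigma]$$
makes $\mathcal L$ an additive category, with disjoint union as direct sum. The formula $c\mapsto\sum a_i\,(c\circ\sigma_i)$ makes $C^\infty(-)$ a contravariant additive functor from $\mathcal L$ to Fr\'echet $C^\infty(S)$-modules. A simplicial manifold over $S$ is a chain complex in $\mathcal L$, with $d=\sum(-1)^i[d_i]$. It is enough to contract the cone $J$ of $g$ in $\mathcal L$.

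The complex $\mathcal L(M,X_\bullet)$ consists of the global sections of a complex of $C^\infty_M$-modules. The stalk of the latter at $m$ is the chain complex, with coefficients in $C^\infty_{M,m}$, of the part of the stalk of $X$ that lies over the germ of $M\to S$. This part is a union of components, so $g$ induces a quasi-isomorphism of sheaves. Taking global sections is exact on $C^\infty_M$-modules, hence $\mathcal L(M,J)$ is exact for every $M$. Now we build a contraction inductively, starting from $h_{-1}=0$. The element $\id-h_{n-1}d\in\mathcal L(J_n,J_n)$ is a cycle, so it equals $dh_n$ for some $h_n\in\mathcal L(J_n,J_{n+1})$.
\end{proof}

From now on $Y$ is a higher Lie groupoid, $X$ is a simplicial manifold and $f:X\to Y$ is a morphism. For $p,q\geq0$ let
$$B_{p,q}=\{(y,x)\in Y_{p+1+q}\times X_q:\ y_{p+1..p+1+q}=f(x)\}.$$
By Lemma \ref{lemma:cone} this is a bisimplicial manifold. It is the smooth version of the one in Quillen's Theorem A \cite{quillen}, and related double complexes are used in \cite{crainic,lackman,tv}. The front face $y_{0..p}$ defines a map $\pi:B_{p,\bullet}\to Y_p$, and $P_f=B_{0,\bullet}$.

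\begin{lemma}\label{lemma:comma}
The following maps are trivial fibrations on all stalks:
\begin{enumerate}[a)]
\item $B_{p,\bullet}\to Y_p\times_{Y_0}P_f$, $(y,x)\mapsto(y_{0..p},(y_{p..p+1+q},x))$, where $Y_p\to Y_0$ is the last vertex;
\item $\pi:P_{\id_Y}\to Y_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A lifting problem against $\partial\Delta^q\subset\Delta^q$ asks to extend a map into a stalk of $Y$. In a) the extension is from $(\Delta^p*\partial\Delta^q)\cup(\{p\}*\Delta^q)$ to the join $\Delta^p*\Delta^q$, and in b) it is from $\Lambda^{q+1}_0$ to $\Delta^{q+1}$. Lemma \ref{lemma:cone} applies to both.
\end{proof}

For a simplicial manifold $P$ over a manifold $S$, let $K(P/S)$ be the complex $C(P)$ augmented by $C^\infty(S)$ in degree $-1$. Thus $K_f=K(P_f/Y_0)$.

\begin{definition}
The morphism $f$ is {\bf acyclic} if $K_f$ is exact, and it is {\bf $n$-acyclic} if $K_f$ is exact in degrees at most $n$.
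\end{definition}

Acyclicity always refers here to differentiable cohomology. For a map $X\to\ast$ it is weaker than the notion with the same name in \cite{dhos}.

\begin{example}\label{ex:acyclic}
\begin{enumerate}[a)]
\item Local equivalences, and in particular hypercovers, are acyclic. Indeed, $P_f\to P_{\id}$ is the base-change of $f$ along $d_0:P_\id\to Y$, which is a Kan fibration on stalks. So $P_f\to P_\id\to Y_0$ are local equivalences, and Lemma \ref{lemma:descent} applies.
\item A fibration is acyclic if and only if $K(\ker f/Y_0)$ is exact, where $\ker f=X\times_YY_0$. Indeed, $\ker f\to P_f$ is a local equivalence, since on stalks it is the base-change of the weak equivalence $Y_0\to P_\id$ along a Kan fibration.
\item For a morphism of Lie groupoids $\phi:G'\to G$, the groupoid $P_\phi$ is the action groupoid of $G'$ on the manifold of pairs $(g,x)\in G_1\times G'_0$ with $s(g)=\phi(x)$, and $\pi(g,x)=t(g)$. For Lie groups, $H(P_\phi)=H(G',C^\infty(G))$.
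\end{enumerate}
\end{example}

\section{Representations up to homotopy on Fr\'echet bundles}

We extend the representations up to homotopy of \cite{ac,dhos} to unbounded gradings and infinite rank, using the formalism of twisting cochains \cite{tt}. We then record their homotopy invariance.

\medskip

For Fr\'echet spaces $F,F'$, a {\bf bundle map} $M\times F\to M\times F'$ is a continuous $C^\infty(M)$-linear map $C^\infty(M,F)\to C^\infty(M,F')$. Since $C^\infty(M,F)=C^\infty(M)\hot F$, this is the same as a continuous linear map $F\to C^\infty(M,F')$. So bundle maps act fiberwise and can be pulled back along smooth maps. By a {\bf Fr\'echet bundle} we mean the image of an idempotent bundle map of some $M\times F$. Maps between Fr\'echet bundles are again the continuous $C^\infty(M)$-linear maps between their sections. The following construction is a form of the projectivity results of \cite{ogneva}.

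\begin{lemma}\label{lemma:functions}
If $Q\to S$ is a submersion, the spaces $C^\infty(Q_s)$ form a Fr\'echet bundle over $S$ with sections $C^\infty(Q)$. Its pullback along $S'\to S$ is the bundle associated with $S'\times_SQ$.
\end{lemma}

\begin{proof}
Choose countably many product charts $S_i\times\R^{k_i}\subset Q$, and functions $\rho_i$ compactly supported in them, with locally finite supports and $\sum\rho_i^2=1$. Let $F=\prod C^\infty(\R^{k_i})$. The maps $c\mapsto(\rho_ic)_i$ and $(c_i)_i\mapsto\sum\rho_ic_i$ exhibit $C^\infty(Q)$ as a retract of $C^\infty(S,F)$. The same formulas work after any base-change.
\end{proof}

The same argument shows that a locally trivial bundle of Fr\'echet spaces, and in particular a vector bundle of finite rank, is a Fr\'echet bundle. Countable products of Fr\'echet bundles are Fr\'echet bundles.

Let $E=(E^j)_{j\in\Z}$ and $E'$ be graded Fr\'echet bundles over $X_0$. Write $\Hom_X^{p,j}(E',E)$ for the bundle maps $a(x):E'_{x_p}\to E_{x_0}$ of degree $j$ over $X_p$, and set
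$$\Hom^n_X(E',E)=\prod_{p+j=n}\Hom^{p,j}_X(E',E).$$
For $a$ of bidegree $(p,j)$ and $b$ of bidegree $(q,k)$, put $|a|=p+j$ and
\begin{equation}\label{eq:product}
(ab)(x)=(-1)^{jq}a(x_{0..p})\circ b(x_{p..p+q}),\qquad
(\hat\delta a)(x)=\sum_{i=1}^p(-1)^ia(d_ix).
\end{equation}
The product is associative, and $\hat\delta$ is a graded derivation with square zero.

\begin{definition}
A {\bf representation up to homotopy} of $X$ on $E$, or just a representation, is an element $R=(R_m)_{m\geq0}\in\Hom^1_X(E,E)$ such that:
\begin{enumerate}[(R1)]
\item on degenerate simplices, $R_1=\id$ and $R_m=0$ for $m\geq2$;
\item $\hat\delta R+RR=0$.
\end{enumerate}
For two representations, $\Hom_X(E',E)$ is a complex with differential
$$Da=\hat\delta a+Ra-(-1)^{|a|}aR'.$$
The {\bf cohomology} $H(X,E)$ is that of $C(X,E)=\Hom_X(\R,E)$, where $\R$ is the trivial representation.
\end{definition}

For $E$ bounded and of finite rank these are the definitions of \cite{dhos}, with $E^j=E_{-j}$, up to the order of the vertices and sign conventions. In general $D$ has infinitely many components, which is why we use products. All total complexes below are formed with products.

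\begin{example}\label{ex:constant}
Let $\pi:P\to S$ be a simplicial manifold over a manifold, and $(F,\partial)$ a complex of Fr\'echet bundles on $S$. Setting $R_0=\partial$, $R_1=\id$ and $R_m=0$ for $m\geq2$ gives a representation $\underline F$ of $P$ on $\pi^*F$. The differential of $C(P,\underline F)$ on $q$-cochains is $\delta+(-1)^q\partial$. We write $K(P/S,F)$ for this complex augmented by $\Gamma(S,F)$ in simplicial degree $-1$.
\end{example}

We will often use two standard principles. The first follows from partitions of unity, and the second by solving for one component at a time.
\begin{itemize}
\item[(L)] A complex of sheaves of $C^\infty_M$-modules is exact in a given degree if and only if its complex of global sections is. So exactness passes to open subsets and can be checked locally.
\item[(F)] Suppose that the differential of $A=\prod_{p\geq0}A_p$ preserves each $\prod_{p\geq r}A_p$. If all the graded pieces $\gr_pA$ are exact in a given degree, so is $A$. Hence a filtered map that is a quasi-isomorphism on the graded pieces is a quasi-isomorphism.
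\end{itemize}

\begin{lemma}\label{lemma:homotopy}
Let $E',E$ be representations of $X$, and pull them back to $X\times\Delta^1$. The restrictions to the two ends $e_0^*,e_1^*:\Hom_{X\times\Delta^1}(E',E)\to\Hom_X(E',E)$ are chain homotopic.
\end{lemma}

\begin{proof}
For $x\in X_n$ let $h(a)(x)=\sum_{k=0}^n(-1)^ka(s_kx,\epsilon_k)$, where $\epsilon_k:[n+1]\to[1]$ takes the value $0$ exactly $k+1$ times. In the usual prism identity $h\delta+\delta h=e_1^*-e_0^*$, the first face contributes $e_1^*$ and the last face contributes $-e_0^*$. Therefore $h\hat\delta+\hat\delta h=0$. Splitting the sum according to which factor contains the repeated vertex gives
$$h(ab)=h(a)\,e_1^*b+(-1)^{|a|}e_0^*a\,h(b).$$
By (R1), $h(R)=\id$ and $h(R')=\id$. So $h(Ra)=e_1^*a-Rh(a)$ and $h(aR')=h(a)R'+(-1)^{|a|}e_0^*a$, and it follows that $hD+Dh=e_1^*-e_0^*$.
\end{proof}

\section{Acyclic morphisms preserve cohomology}

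This section proves statement a) of the introduction, which is Proposition \ref{prop:sufficient}. A mapping cylinder reduces the problem to coefficients that are constant along the fibers, and we deal with those first. For unbounded coefficients this is not formal, since a double complex with exact rows can have a non-exact product total complex.

\medskip

We recall some facts on topological tensor products \cite{treves}. For $K$ a nuclear Fr\'echet space and $M$ a Fr\'echet space, the projective and injective completed products $K\hot M$ agree. Consequently $K\hot M$ preserves kernels and surjections in each variable. It also commutes with countable products. The spaces $C^\infty(N)$ are nuclear.

\begin{lemma}\label{lemma:frechet}
Let $K$ be a complex of nuclear Fr\'echet spaces.
\begin{enumerate}[a)]
\item If $K$ is exact in degree $q$, so is $K\hot M$ for every Fr\'echet space $M$.
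\item If $K$ is exact, so is $\Tot(K\hot M)$ for every complex $(M,\partial)$ of Fr\'echet spaces.
\end{enumerate}
\end{lemma}

\begin{proof}
Part a) follows from the preservation of kernels and surjections. It gives b) for bounded $M$, by induction on the length.

In general, choose increasing seminorms $\|\cdot\|_{j,r}$, $r\geq0$, that define the topology of $M^j$ and vanish for $r<|j|$. On $M^j$ put $|m|_r=\|m\|_{j,r}+\|\partial m\|_{j+1,r}$. Then $|\partial m|_r\leq|m|_r$, so the separated completions for $|\cdot|_r$ form a \emph{bounded} complex of Banach spaces $M_r$. We have $M=\varprojlim M_r$, and the transition maps have dense range. By the Mittag-Leffler theorem,
$$0\to M\to\prod_rM_r\xrightarrow{\id-\text{shift}}\prod_rM_r\to0$$
is exact. The functor $\Tot(K\hot-)$ preserves this sequence and these products. It sends the last two terms to exact complexes, and therefore also the first.
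\end{proof}

The next proof uses the Koszul resolution of the diagonal, as in \cite{taylor,ogneva}.

\begin{lemma}\label{lemma:constant}
Let $\pi:P\to S$ be a simplicial manifold over a manifold.
\begin{enumerate}[a)]
\item If $K(P/S)$ is exact in degree $q$, so is $K(S'\times_SP/S',F)$ for every submersion $S'\to S$ and every Fr\'echet bundle $F$ over $S'$.
\item If $K(P/S)$ is exact, so is $K(P/S,F)$ for every complex $F$ of Fr\'echet bundles over $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) By (L) we can assume $S'=S\times\R^k$. Passing to a retract preserves exactness, so we can also assume that $F$ is trivial, with fiber $F_0$. The complex is then $K(P/S)\hot C^\infty(\R^k,F_0)$, and Lemma \ref{lemma:frechet} a) applies.

b) By (L) we can assume $S=\R^d$. Put $P_{-1}=S$. For $q\geq-1$, the function $\xi(z,s)=s-\pi(z)$ on $P_q\times\R^d$ cuts out the graph of $\pi$, and $(z,s)\mapsto(z,\xi)$ is a diffeomorphism. By Hadamard's lemma, the Koszul complex of $\xi_1,\dots,\xi_d$ acting on
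$$\Gamma(P_q\times S,{\rm pr}_2^*F^j)=C^\infty(P_q)\hot\Gamma(S,F^j)$$
is a resolution of $\Gamma(P_q,\pi^*F^j)$ of length $d$. This holds for trivial bundles and passes to retracts. The $\xi_i$ commute with the faces of $P$ and with $\partial$, and products of exact sequences are exact. So $K(P/S,F)$ has a resolution of length $d$ by finite sums of copies of $\Tot(K(P/S)\hot\Gamma(S,F))$. This complex is exact by Lemma \ref{lemma:frechet} b), and the claim follows.
\end{proof}

\begin{proposition}\label{prop:sufficient}
Let $E',E$ be representations of $Y$, with $E'$ of finite rank in each degree.
\begin{enumerate}[a)]
\item If $f$ is acyclic, then $f^*:\Hom_Y(E',E)\to\Hom_X(f^*E',f^*E)$ is a quasi-isomorphism.
\item If $f$ is $n$-acyclic and $E^j=0$ for $j<0$, then $f^*:H^i(Y,E)\to H^i(X,f^*E)$ is bijective for $i\leq n$ and injective for $i=n+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
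{\it The cylinder.}
Put $B_{p,-1}=Y_p$ and $B_{-1,q}=X_q$, and let $Z_m=\coprod_{p+1+q=m}B_{p,q}$. A point of $Z_m$ is a simplex $y\in Y_m$ whose last $q+1$ vertices are marked, together with a lift to $X$ of the marked face. This description makes $Z$ a simplicial manifold. It comes with inclusions $\iota_X:X\to Z$, $\iota_Y:Y\to Z$ and a projection $r:Z\to Y$, such that $r\iota_X=f$ and $r\iota_Y=\id$.

Define $\eta:Z\times\Delta^1\to Z$ by letting $\eta(z,\epsilon)$ be $z$ with the marks removed from the vertices where $\epsilon=0$. It is a homotopy from $\iota_Yr$ to $\id$, and $r\eta=r\circ{\rm pr}_1$. By Lemma \ref{lemma:homotopy}, $r^*:\Hom_Y(E',E)\to\Hom_Z(r^*E',r^*E)$ is a homotopy equivalence. The restriction $\iota_X^*$ is surjective. So for a) we have to show that its kernel $A$ is exact, and for b), where $E'=\R$, that $A$ is exact in degrees at most $n+1$.

\smallskip

{\it The graded pieces.}
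We have $A=\prod_{p\geq0}A_p$, where $A_p$ consists of the cochains supported on $\coprod_{q\geq-1}B_{p,q}$. Taking faces does not increase $p$, so (F) applies. Fix $p$, write $B=B_{p,\bullet}$, and let $b:B\to Y$ be the map $(y,x)\mapsto f(x)$. Consider the complexes $F=v_0^*E$ and $F'=v_p^*E'$ over $Y_p$. Because $E'$ has finite rank in each degree, $\mathcal H=\Hom(F',F)$ is a complex of Fr\'echet bundles over $Y_p$.

The terms of $Da$ that survive in $\gr_pA$ are those where $a$ is evaluated on a face containing all the unmarked vertices. They are $R_0a$, the inner faces that delete a marked vertex, and the terms of $aR'$ whose front face $y_{0..l}$ has $l\geq p$. Reading the signs from \eqref{eq:product}, we find the following.
\begin{itemize}
\item The part $q\geq0$ is $\Hom_B(b^*E',\underline F)$, with differential $(-1)^{p+1}D$.
\item The part $q=-1$ is $\Gamma(Y_p,\mathcal H)$, with differential $(-1)^p\partial$.
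\item The component from the second part to the first is $a\mapsto(-1)^{p+1}(\pi^*a)\kappa$, where $\kappa\in\Hom^0_B(b^*E',\underline{F'})$ is given by $\kappa_q(y,x)=R'_{q+1}(y_{p..p+1+q})$.
\end{itemize}
Equation (R2) on the simplex $y_{p..p+1+q}$ says that $D\kappa=0$. Hence $\gr_pA$ is, up to a shift, the cone of the composition
$$\Gamma(Y_p,\mathcal H)\xrightarrow{\pi^*}C(B,\underline{\mathcal H})=\Hom_B(\underline{F'},\underline F)\xrightarrow{\cdot\kappa}\Hom_B(b^*E',\underline F).$$

\smallskip

{\it Exactness.}
On the graded pieces for the simplicial degree, the map $\cdot\kappa$ is precomposition with a pullback of $R'_1$. Locally on $Y_1$, the chain map $R'_1$ is a homotopy equivalence. Indeed, near any edge $g$ we can smoothly choose $2$-simplices with $d_1$ degenerate and with $d_2=g$, or with $d_0=g$. Then (R1) and (R2) provide a right and a left homotopy inverse. By (L) and (F), the map $\cdot\kappa$ is a quasi-isomorphism.

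Suppose that $f$ is acyclic. Then $K(Y_p\times_{Y_0}P_f/Y_p)$ is exact by Lemma \ref{lemma:constant} a), so $K(B/Y_p)$ is exact by Lemmas \ref{lemma:comma} and \ref{lemma:descent}. By Lemma \ref{lemma:constant} b), $K(B/Y_p,\mathcal H)$ is exact, that is, $\pi^*$ is a quasi-isomorphism. This proves a).

In case b) we have $\kappa=\id$, and $\gr_pA$ is $K(B/Y_p,F)$ with degrees raised by $p+1$. As above, $K(B/Y_p)$ is exact in degrees at most $n$, and by Lemma \ref{lemma:constant} a) so is each $K(B/Y_p,F^j)$. Since $j\geq0$, the same holds for $K(B/Y_p,F)$. Thus $\gr_pA$ is exact in degrees at most $n+1$.
\end{proof}

\section{The regular representation}

A Lie groupoid acts by translations on the functions on its source fibers. For a higher Lie groupoid the source fibers are replaced by simplicial manifolds, and the translations only exist up to homotopy. We construct them by an induction modeled on E. H. Brown's construction of twisting cochains \cite{brown}, and obtain statement b) of the introduction.

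\begin{proposition}\label{prop:regular}
Every higher Lie groupoid $Y$ has a representation $E_\reg$ in non-negative degrees, together with quasi-isomorphisms $C(X,f^*E_\reg)\to C(P_f)$ that are natural in $f:X\to Y$. They identify $f^*:H(Y,E_\reg)\to H(X,f^*E_\reg)$ with $\pi^*:C^\infty(Y_0)\to H(P_f)$.
\end{proposition}

The proof needs three lemmas. Consider the bisimplicial manifold
$$Q_{k,p}=\{z\in Y_{k+1+p}:\ z_{0..k}\text{ is totally degenerate}\}.$$
By Lemma \ref{lemma:cone}, $Y_{k+1+p}\to Y_k\times_{Y_0}Y_{1+p}$ is a surjective submersion. So $Q_{k,p}$ is a manifold, and the back face $Q_{k,p}\to Y_p$ is a surjective submersion. For $y\in Y_p$ let $Q_y$ be the fiber of $Q_{\bullet,p}$, and let $(N_y,\partial)=C(Q_y)$. By Lemma \ref{lemma:functions}, the $N_y$ form a complex of Fr\'echet bundles over $Y_p$. Each $\theta:[m]\to[p]$ gives a map $Q_y\to Q_{y\theta}$, hence a chain map $\theta_*:N_{y\theta}\to N_y$, functorially in $\theta$. When $\theta$ is the inclusion of a face we omit $\theta_*$ from the notation.

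Let $E=E_\reg$ be the complex $N$ over $Y_0$. The restriction $Q_{\bullet,p}\to Q_{\bullet,0}\times_{Y_0}Y_p$ to the vertex $y_0$ is a trivial fibration on stalks, by Lemma \ref{lemma:cone} applied to $(\partial\Delta^k*\Delta^p)\cup(\Delta^k*\{0\})$. In particular it is surjective. By Lemma \ref{lemma:descent},
\begin{equation}\label{eq:cartesian}
E_{y_0}\to N_y\quad\text{is an injective homotopy equivalence of complexes of bundles over }Y_p.
\end{equation}
Write $C(X,f^*N)$ for the total complex of the spaces $\Gamma(X_p,f^*N)$, with differential $\delta+(-1)^p\partial$.

\begin{lemma}\label{lemma:shapiro}
The projection onto $k=0$ is a natural quasi-isomorphism $C(X,f^*N)\to C(P_f)$.
\end{lemma}

\begin{proof}
The complex $C(X,f^*N)$ consists of the functions on $Q_{k,p}\times_{Y_p}X_p=Y_0\times_{Y_k}B_{k,p}$. By Lemma \ref{lemma:comma} a), the last vertex map $Y_0\times_{Y_k}B_{k,\bullet}\to P_f$ is a local equivalence. So the cosimplicial vector space $k\mapsto H(Y_0\times_{Y_k}B_{k,\bullet})$ is constant, with value $H(P_f)$, and the spectral sequence of this first quadrant double complex collapses onto $k=0$.
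\end{proof}

Let $W^m$ be the complex of graded bundle maps $\psi(y):E_{y_m}\to N_y$ over $Y_m$, with differential the graded commutator with $\partial$. Let $V^m\subset W^m$ be the subcomplex of bundle maps $E_{y_m}\to E_{y_0}$. By \eqref{eq:cartesian}, this inclusion is a quasi-isomorphism. For $0\leq k<m$ define
$$\sigma^k:W^m\to W^{m-1},\qquad(\sigma^k\psi)(y)=(\sigma_k)_*\psi(s_ky),$$
where $\sigma_k:[m]\to[m-1]$ repeats $k$. These are chain maps and they preserve $V$. We call $\psi$ {\bf normalized} if every $\sigma^k\psi$ vanishes, and write $\bar V^m\subset\bar W^m$ for the normalized elements. We also fix a degree $0$ bundle map $T(y):E_{y_1}\to E_{y_0}$ over $Y_1$ that is the identity on degenerate edges. If $E^j$ is the image of an idempotent $e$, we can take $T(y)=e(y_0)$ on $E^j_{y_1}$.

\begin{lemma}\label{lemma:normalized}
The complex $\bar W^m/\bar V^m$ is exact.
\end{lemma}

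\begin{proof}
Let $W^m_k=\bigcap_{l<k}\ker\sigma^l$. For $k<m$ we claim that
$$0\to W^m_{k+1}\to W^m_k\xrightarrow{\sigma^k}W^{m-1}_k\to0$$
is exact. The last map is well defined because $\sigma^l\sigma^k=\sigma^{k-1}\sigma^l$ for $l<k$. By the simplicial identities, a preimage of $\psi\in W^{m-1}_k$ is $y\mapsto\psi(d_{k+1}y)$ if $k<m-1$, and $y\mapsto\psi(d_my)\circ T(y_{m-1..m})$ if $k=m-1$. These formulas keep the vertex $y_0$, so the analogous sequence for $V$ is exact too. By induction on $k$ and the five lemma, $V^m_k\subset W^m_k$ is a quasi-isomorphism for all $m\geq k$. Now take $k=m$.
\end{proof}

Give total degree $m+j$ to the maps of degree $j$ in $W^m$. The product formula \eqref{eq:product} makes $W=\prod_mW^m$ a right module over $\prod_mV^m=\Hom_Y(E,E)$. For $\psi\in W^m$ define
$$\nabla\psi=(-1)^m\partial\circ\psi+\sum_{i=0}^m(-1)^id_i^*\psi\ \in W^m\oplus W^{m+1},$$
where the sum runs over all faces but the last. Then $\nabla^2=0$ and $\nabla(\psi a)=(\nabla\psi)a+(-1)^{|\psi|}\psi\,\hat\delta a$.

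\begin{lemma}\label{lemma:twisting}
There is a representation $R$ of $Y$ on $E$ with $R_0=\partial$, and an element $\Psi\in W$ of total degree $0$ with $\Psi_0=\id$, such that $\nabla\Psi=\Psi R$.
\end{lemma}

\begin{proof}
For any $\Psi$ of degree $0$ and $R$ of degree $1$, the error $\Theta=\nabla\Psi-\Psi R$ satisfies
\begin{equation}\label{eq:bianchi}
\nabla\Theta+\Theta R=-\Psi(\hat\delta R+RR).
\end{equation}
We start with $\Psi_0=\id$ and $R_0=\partial$, so that $\Theta_0=0$. Left multiplication by $\Psi_0$ is the inclusion $V^m\subset W^m$. On $W^m$ write $\mathsf d\psi=(-1)^m\partial\circ\psi-(-1)^{|\psi|}\psi R_0$, which is $(-1)^m$ times the differential of $W^m$.

Let $m\geq1$. Suppose that we have chosen the components of index less than $m$, with $R$ satisfying (R1) and the $\Psi_l$ normalized, in such a way that $\Theta_l=0$ for $l<m$. Set the other components equal to zero for the moment. By \eqref{eq:bianchi} and the injectivity of $\Psi_0$, the components of $\hat\delta R+RR$ of index less than $m$ vanish, and then the component $m$ of \eqref{eq:bianchi} gives $\mathsf d\Theta_m\in V^m$. Explicitly,
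$$\Theta_m(y)=\sum_{i=0}^{m-1}(-1)^i\Psi_{m-1}(d_iy)-\sum_{l=1}^{m-1}(-1)^{l(m-l)}\Psi_l(y_{0..l})\circ R_{m-l}(y_{l..m}).$$

If $m\geq2$, then $\Theta_m$ is normalized. For $k<m-1$, the only terms that survive in $\sigma^k\Theta_m$ are $i=k$ and $i=k+1$, and they cancel. For $k=m-1$ the surviving terms are $i=m-1$ and $l=m-1$, and they cancel because $R_1=\id$ on degenerate edges. So $\Theta_m$ is a cocycle of $\bar W^m/\bar V^m$. By Lemma \ref{lemma:normalized} there are $\Psi_m\in\bar W^m$ and $R_m\in\bar V^m$ with
$$\Theta_m=R_m-\mathsf d\Psi_m.$$
If $m=1$, then $\sigma^0\Theta_1=\id$, so $\Theta_1-T$ is normalized. The same argument solves this equation with $\Psi_1\in\bar W^1$ and $R_1\in T+\bar V^1$.

In both cases, adding the new components changes $\Theta_m$ by $\mathsf d\Psi_m-R_m$, making it zero. This completes the induction. In the limit $\Theta=0$, and \eqref{eq:bianchi} gives (R2).
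\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:regular}]
Formula \eqref{eq:product} defines a natural map $C(X,f^*E)\to C(X,f^*N)$, $c\mapsto(f^*\Psi)c$. Let $\ell$ be the signed last face, which is $(-1)^{q+1}d_{q+1}^*$ on $q$-cochains. The differential of the source is $Dc=\hat\delta c+Rc+\ell c$, and that of the target is $\nabla+\ell$. Omitting $f^*$, we have
$$(\nabla+\ell)(\Psi c)=(\nabla\Psi)c+\Psi(\hat\delta c+\ell c)=\Psi\,Dc,$$
so this is a chain map. On the graded pieces for the simplicial degree it is the pullback of \eqref{eq:cartesian} to $X_p$. By (F) it is a quasi-isomorphism, and we compose it with that of Lemma \ref{lemma:shapiro}. By naturality, $f^*$ corresponds to $H(P_\id)\to H(P_f)$. Finally, $\pi^*:C^\infty(Y_0)\to H(P_\id)$ is bijective by Lemmas \ref{lemma:comma} b) and \ref{lemma:descent}.
\end{proof}

\begin{corollary}\label{coro:range}
Let $n\geq0$. Then $f$ is $n$-acyclic if and only if $f^*:H^i(Y,E)\to H^i(X,f^*E)$ is bijective for $i\leq n$ and injective for $i=n+1$, for every representation $E$ in non-negative degrees.
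\end{corollary}

\begin{proof}
Combine Propositions \ref{prop:sufficient} b) and \ref{prop:regular}.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} remains true if in (i) we only allow trivial Fr\'echet bundles. If $E_\reg^j$ is a summand of the trivial bundle $F_j$, the Eilenberg swindle gives $E_\reg^j\oplus F_j^\N\cong F_j^\N$. Adding the trivial representation on $(F_j^\N)_j$, we see that $E_\reg$ is a direct summand of a representation on trivial bundles.
\end{remark}

\section{From the fibers to the family}

We now compare the cohomology of a family $\pi:P\to S$ with that of its individual fibers. The main result is Proposition \ref{prop:dense}, which for $P=P_f$ is statement c) of the introduction.

\begin{definition}\label{def:fiber}
Let $u\in S$, and let $U\cong\R^d$ be a chart around $u$ with coordinates $t_1,\dots,t_d$. Write $K_u$ for the total Koszul complex of $t_1-u_1,\dots,t_d-u_d$ acting on $K(P|_U/U)$. The fiber over $u$ is {\bf acyclic}, or {\bf has the cohomology of a point}, if $K_u$ is exact.
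\end{definition}

This does not depend on the chart, by (L). Indeed, the Koszul complex is contractible away from $u$, and near $u$ two centered coordinate systems differ by an invertible matrix of functions.

\begin{lemma}\label{lemma:fibers}
If $u$ is a regular value of every $\pi_q$, then the fiber over $u$ is acyclic if and only if $H(\pi^{-1}(u))=\R$. If $K(P/S)$ is exact, then all the fibers are acyclic.
\end{lemma}

\begin{proof}
At a regular value, the Koszul complex on $C^\infty(P_q|_U)$ resolves $C^\infty(\pi_q^{-1}(u))$, by Hadamard's lemma and (L). This proves the first claim. For the second, $K(P|_U/U)$ is exact by (L), and $K_u$ is obtained from it by taking $d$ successive cones.
\end{proof}

The next lemma is in the spirit of \L ojasiewicz's theorem that a distribution with value zero at every point vanishes \cite{loj}. We prove it by Goursat's bisection argument.

\begin{lemma}\label{lemma:goursat}
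Let $\tau$ be a distribution on $\R^d$, let $k\geq0$, and put $\nu=k+d+1$. Suppose that for each $u\in\R^d$ we can write $\tau=\sum_i(t_i-u_i)^\nu\tau_{u,i}$, where the $\tau_{u,i}$ are distributions of order at most $k$. Then $\tau=0$.
\end{lemma}

\begin{proof}
All these distributions extend to compactly supported $C^k$ functions. Let $\beta_\varepsilon$ be the $(k+2)$-fold convolution power of the uniform probability density on $[0,\varepsilon]^d$, which is of class $C^k$. These functions form an approximate identity, so it is enough to show that $\tau$ vanishes on all their translates.

Suppose that $|\tau(\gamma_0)|=\lambda>0$ for some translate $\gamma_0$ of $\beta_\varepsilon$. Dividing the cube into $2^d$ equal cubes shows that $\beta_\varepsilon$ is a convex combination of translates of $\beta_{\varepsilon/2}$ supported in $\supp\beta_\varepsilon$. So we find translates $\gamma_l$ of $\beta_{\varepsilon/2^l}$ with nested supports and $|\tau(\gamma_l)|\geq\lambda$. Let $u$ be the common point of these supports. The $C^k$ norm of $(t_i-u_i)^\nu\gamma_l$ is $O(2^{-l(\nu-d-k)})$, which tends to zero. By the hypothesis at $u$ we get $\tau(\gamma_l)\to0$, a contradiction.
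\end{proof}

\begin{proposition}\label{prop:dense}
If all the fibers of $P\to S$ are acyclic, then the coboundaries of $K(P/S)$ are dense in its cocycles.
\end{proposition}

\begin{proof}
Let $c$ be a cocycle of degree $q\geq-1$, and let $\zeta$ be a continuous functional on $C^\infty(P_q)$ that vanishes on the coboundaries, where $P_{-1}=S$. By the Hahn--Banach theorem it is enough to show that $\zeta(c)=0$. The functional $\zeta$ is a compactly supported distribution, of some finite order $k$. So it is enough to show that the distribution $\tau(a)=\zeta(\pi^*a\cdot c)$ vanishes on every chart $U\cong\R^d$ of $S$.

Let $u\in U$ and $\nu=k+d+1$. The cone of a composition lies in an exact triangle with the cones of its two factors. Applying this to one variable at a time, the exactness of $K_u$ implies that of the Koszul complex of $(t_1-u_1)^\nu,\dots,(t_d-u_d)^\nu$ on $K(P|_U/U)$. There $c$ is a cocycle of Koszul degree $0$. So over $U$ we can write
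$$c=\delta b+\sum_i\pi^*(t_i-u_i)^\nu\,c_i.$$
For $a\in C^\infty_c(U)$, the cochain $\pi^*a\cdot\delta b=\delta(\pi^*a\cdot b)$ is a global coboundary. Therefore $\tau=\sum_i(t_i-u_i)^\nu\tau_{u,i}$ on $U$, where $\tau_{u,i}(a)=\zeta(\pi^*a\cdot c_i)$ has order at most $k$. Lemma \ref{lemma:goursat} gives $\tau|_U=0$.
\end{proof}

\section{Proper groupoids and counterexamples}\label{sec:examples}

In this last section we return to ordinary Lie groupoids. We classify the acyclic morphisms with proper domain. Then we show that neither the infinite rank in (i) nor the closed range in (iii) can be removed from Theorem \ref{thm:main}.

\medskip

We use two facts on a proper Lie groupoid $P$. Its cohomology vanishes in positive degrees \cite{crainic}. Also, every object has a slice, that is, a transversal to the orbits on which $P$ restricts to the orthogonal action of the compact isotropy group on a ball \cite{cs}. A compactly supported invariant function on a slice extends to an invariant smooth function on $P_0$ that vanishes off the saturation of the slice. In particular, invariant functions separate the orbits.

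\begin{corollary}\label{coro:proper}
Let $\phi:G'\to G$ be a morphism of Lie groupoids, with $G'$ proper. The conditions of Theorem \ref{thm:main} hold if and only if $\phi$ is full as a functor and smoothly essentially surjective, meaning that $t\circ{\rm pr}_1:G_1\times_{G_0}G'_0\to G_0$ is a surjective submersion.
\end{corollary}

\begin{proof}
The action groupoid $P=P_\phi$ of Example \ref{ex:acyclic} c) is proper. So $\phi$ is acyclic if and only if $\pi^*$ is a bijection from $C^\infty(G_0)$ onto the invariant functions on $P_0$. The stated conditions say that $\pi:P_0\to G_0$ is a surjective submersion whose fibers are the orbits of $P$, so they are sufficient.

Conversely, let $\pi^*$ be such a bijection. If $u\notin\pi(P_0)$, a function that vanishes exactly at $u$ would have invertible pullback, and so it would be invertible. Hence $\pi$ is onto. Its fibers are the orbits, because invariant functions separate them.

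Let $O$ be a slice at $z\in P_0$, and $u=\pi(z)$. Cutting off $|v|^2$, we get a non-negative invariant function $\pi^*a$ that equals $|v|^2$ near $0\in O$. Then $a\geq0$ and $a(u)=0$, so $a$ vanishes to second order at $u$. In coordinates this gives $|v|^2\leq C|\pi(v)-u|^2$ for small $v$, so $\pi|_O$ is an immersion at $0$. Next, an invariant bump function on $O$ centered at $0$ extends to some $\pi^*a'$. The set $\{a'\neq0\}$ is a neighborhood of $u$ contained in $\pi(O)$. By Sard's theorem $\dim O\geq\dim_uG_0$, and therefore $\pi$ is a submersion at $z$.
\end{proof}

Without properness, acyclicity can depend on arithmetic conditions.

\begin{example}
Let $\Z/2*\Z/2$ act on $\R/\Z$ by the reflections $\theta\mapsto-\theta$ and $\theta\mapsto\alpha-\theta$, and let $G'$ be the action groupoid. By the Mayer--Vietoris sequence of the free product, $H(G')$ consists of the kernel and cokernel of the map $c\mapsto c(\theta+\alpha/2)-c(\theta-\alpha/2)$ from even to odd functions. This map sends $\cos2\pi n\theta$ to $-2\sin(\pi n\alpha)\sin2\pi n\theta$. So $G'\to\ast$ is acyclic if and only if $\alpha$ is Diophantine. It is never full.
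\end{example}

\begin{example}\label{ex:finite-rank}
Let $\phi:\Q/\Z\to\R/\Z$ be the inclusion, with discrete domain. On a finite-dimensional representation of the circle the two groups have the same invariants. Neither has higher cohomology there. For $\Q/\Z$ this holds because the cohomology is dual to a homology, and homology commutes with unions of finite groups. By the spectral sequence $H^p(-,H^q(E))\Rightarrow H^{p+q}(-,E)$, the map $\phi^*$ is bijective for every bounded $E$ of finite rank.

However, $\phi$ is not acyclic. Consider the distribution $\omega=\sum_{n\geq1}\cos(2\pi n!\,\theta)$. For $g\in\Q/\Z$ the difference $g\omega-\omega$ is a finite sum, so it defines a class in $H^1(\Q/\Z,C^\infty(\R/\Z))=H^1(P_\phi)$. A primitive would differ from $\omega$ by an invariant distribution, that is, by a constant. Since $\omega$ is not smooth, the class is not zero.
\end{example}

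\begin{proof}[Proof of Theorem \ref{thm:counter}]
{\it The bundle.}
Let $\Phi$ be the free product of groups of order two with generators $w_0,w_1,w_2,\dots$. Let $\Pi_0=\{\pm1\}^2\rtimes\Phi$, where each $w_n$ swaps the two factors. For $n\geq1$ let $\Pi_n=\Pi_0*\langle g_n\rangle$, with $g_n$ of infinite order. Let $\Pi$ be the countable group obtained as the colimit of the homomorphisms $\Pi_n\to\Pi_{n+1}$ that fix $\Pi_0$ and send
$$g_n\mapsto(w_ng_{n+1}w_n)(w_0g_{n+1}w_0)^{-1}.$$
Choose a smooth function $\chi$ on $\R$ that is non-zero exactly on $(-1,1)$. Put $b_0=0$ and $b_n(u)=u\chi(nu)$ for $n\geq1$. We define representations $\rho_u$ of $\Pi$ on $V=\R^2$, smooth in $u\in\R$, by letting $\{\pm1\}^2$ act by diagonal matrices and setting
$$\rho_u(g_n)=\id,\qquad\rho_u(w_n)=\begin{pmatrix}0&e^{b_n(u)}\\e^{-b_n(u)}&0\end{pmatrix}.$$
Let $G=\R\times V\times\Pi$ be the bundle of Lie groups with fibers $G_u=V\rtimes_{\rho_u}\Pi$.

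\smallskip

{\it Reduction to $\Pi$.}
The complex $C(G)$ is the diagonal of the bicosimplicial vector space $C^p(\Pi,C^\infty(\R\times V^q))$. By van Est's theorem, the inclusion of the alternating forms $\wedge V^*\to C(V)$ is a quasi-isomorphism. It remains so after tensoring with $C^\infty(\R)$, by Lemma \ref{lemma:frechet}, and it is $\Pi$-equivariant. The Eilenberg--Zilber theorem then gives
$$H^i(G)=\bigoplus_{p+q=i}H^p(\Pi,C^\infty(\R,\wedge^qV^*)),\qquad
H^i(G_u)=\bigoplus_{p+q=i}H^p(\Pi,\wedge^qV^*_u),$$
where $V_u$ is $V$ with the action $\rho_u$.

Let $M$ be any of these coefficient modules. For $q=1,2$ the finite normal subgroup $\{\pm1\}^2$ of $\Pi_0$ has no invariants in $M$, so $H(\Pi_0,M)=0$. For $q=0$ the module is trivial, and $H(\Pi_0,M)=H(\Phi,M)=M$ is concentrated in degree $0$. Since $g_n$ acts trivially, it follows that $H^p(\Pi_n,M)=0$ for $p\geq2$, and that evaluation at $g_n$ identifies $H^1(\Pi_n,M)$ with $M$. A cocycle satisfies $c(wg_{n+1}w^{-1})=w\,c(g_{n+1})$, so the restriction $H^1(\Pi_{n+1},M)\to H^1(\Pi_n,M)$ is the operator $a_n=w_n-w_0$. The Milnor sequence of the colimit gives
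$$H^1(\Pi,M)=\varprojlim(M,a_n),\qquad H^2(\Pi,M)={\varprojlim}^1(M,a_n),\qquad H^p(\Pi,M)=0\quad(p\geq3).$$

\smallskip

{\it The fibers.}
For $q=0,2$ we have $a_n=0$. For $q=1$ the matrix $a_n(u)$ is invertible if $0<|u|<1/n$, and it is zero otherwise. So for fixed $u$ the $a_n(u)$ are eventually zero, and both limits vanish. Only $H^0(\Pi,\R)$ remains, and $H(G_u)=\R$.

\smallskip

{\it The family.}
Take $M=C^\infty(\R,V^*)$. The matrix $a_1\cdots a_{n-1}$ is invertible at $u=1/n$. So we can choose $c_n\in M$ that vanishes at $1/k$ for all $k\neq n$ and satisfies $|(a_1\cdots a_{n-1}c_n)(1/n)|=n$. Suppose that $m_n-a_nm_{n+1}=c_n$ for some $m_n\in M$. For $u\neq0$ this forces
$$m_1(u)=\sum_n(a_1\cdots a_{n-1}c_n)(u),$$
where the sum is finite. Then $|m_1(1/n)|=n$, which contradicts continuity at $0$. Hence ${\varprojlim}^1(M,a_n)\neq0$, and $H^3(G)\neq0$.
\end{proof}

For the projection $f:G\to\R$ onto the unit groupoid we have $P_f=G$. So all the homotopy fibers of $f$ are acyclic, and yet $f^*$ is not bijective for trivial coefficients.

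{\footnotesize
\begin{thebibliography}{99}

\bibitem{ac} C. Arias Abad, M. Crainic; Representations up to homotopy and Bott's spectral sequence for Lie groupoids. Adv. Math. 248 (2013), 416--452.

\bibitem{brahic} O. Brahic; Explicit cohomological transfer for Morita equivalent Lie groupoids. arXiv:2611.21212.

\bibitem{brown} E. H. Brown; Twisted tensor products, I. Ann. of Math. 69 (1959), 223--246.

\bibitem{crainic} M. Crainic; Differentiable and algebroid cohomology, van Est isomorphisms, and characteristic classes. Comment. Math. Helv. 78 (2003), 681--721.

\bibitem{cs} M. Crainic, I. Struchiner; On the linearization theorem for proper Lie groupoids. Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013), 723--746.

\bibitem{dho} M. del Hoyo, C. Ortiz; Morita equivalences of vector bundles. Int. Math. Res. Not. (2020), 4395--4432.

\bibitem{dhos} M. del Hoyo, C. Ortiz, F. Studzinski; On the cohomology of differentiable stacks. arXiv:2410.02570.

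\bibitem{gj} P. Goerss, J. Jardine; Simplicial homotopy theory. Progress in Mathematics 174, Birkh\"auser, 1999.

\bibitem{hh} J.-C. Hausmann, D. Husemoller; Acyclic maps. Enseign. Math. 25 (1979), 53--75.

\bibitem{lackman} J. Lackman; The van Est map on geometric stacks. PhD thesis, University of Toronto, 2022. arXiv:2205.02109.

\bibitem{loj} S. \L ojasiewicz; Sur la valeur et la limite d'une distribution en un point. Studia Math. 16 (1957), 1--36.

\bibitem{ogneva} O. S. Ogneva; Coincidence of the homological dimensions of the Fr\'echet algebra of smooth functions on a manifold with the dimension of the manifold. Funct. Anal. Appl. 20 (1986), 248--250. Detailed proof in arXiv:1405.4094.

\bibitem{quillen} D. Quillen; Higher algebraic K-theory, I. Lecture Notes in Mathematics 341, Springer, 1973, 85--147.

\bibitem{tv} X. Tang, J. Villatoro; Simplicial sheaves of modules and Morita invariance of groupoid cohomology. arXiv:2509.07285.

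\bibitem{taylor} J. L. Taylor; A general framework for a multi-operator functional calculus. Adv. Math. 9 (1972), 183--252.

\bibitem{tt} D. Toledo, Y. L. Tong; Duality and intersection theory in complex manifolds, I. Math. Ann. 237 (1978), 41--77.

\bibitem{treves} F. Tr\`eves; Topological vector spaces, distributions and kernels. Academic Press, 1967.

\end{thebibliography}
}

\end{document}
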